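\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\norm}[1]{\left\lVert{#1}\right\rVert}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\LARGE \bf $H_\infty$-Optimal Output Feedback for Multi-Delay Systems:\\ Exponentially Accurate LMIs and a Polynomial-Time Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the regular $H_\infty$ output-feedback problem for linear systems with $K$ delays in the state, inputs and outputs can be solved to accuracy $\epsilon$ by an LMI of size $O(\log^K(1/\epsilon))$. The delays need not be commensurate. First, we prove that a causal change of the control variables removes the delays from the design problem at high frequency. Second, we construct rational substitutes for the delays which preserve the order among their integer combinations. The resulting finite-dimensional plant has the same optimal gain up to an exponentially small error, and an explicit filter converts its controllers into equally good controllers for the delay system. Next, we deduce that for fixed $K$ the optimal gain and a near-optimal controller can be computed in time polynomial in $\log(1/\epsilon)$. Finally, we establish two limits. Controllers without delays may require order $\epsilon^{-1/3}$, and the computation is \#P-hard when $K$ is not fixed.
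\end{abstract}

\section{Introduction}
Stability analysis of linear systems with delay is by now a mature subject~\cite{gu}. It is supported by hierarchies of Linear Matrix Inequalities (LMIs), some of which are known to be necessary as well as sufficient~\cite{bajodek}. Optimal synthesis is less complete. Peet~\cite{peet16} introduced a dual Lyapunov-Krasovskii functional in order to make synthesis convex, and named dynamic output-feedback $H_\infty$ control of multi-delay systems as the eventual goal. That approach has produced convex conditions for state feedback~\cite{peet20,shivakumar} and, recently, conditions for static output feedback~\cite{braghini}. These conditions are sufficient, and come with no bound on the distance to the optimum.

In this paper we ask whether the output-feedback problem can be solved as efficiently as its finite-dimensional counterpart. Exact solutions are known when the delays act only on the inputs and outputs~\cite{mz,mm}, and for classes of scalar plants~\cite{fot}. With state delays, the solution is characterized by operator Riccati equations~\cite{keulen}, whose finite-dimensional approximations converge~\cite{ito,morris}. A rate can be obtained by approximating the plant in the $H_\infty$ norm, but the best such approximations typically converge only as a power of their order~\cite{glp}. The cost of this approach is therefore exponential in the number of correct digits. Much faster convergence has been observed and analyzed for the $H_2$ norm of a given system with one delay~\cite{vmj,pm}. To our knowledge, no comparable result is available for $H_\infty$ synthesis with state delays, even when there is only one delay.

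Our benchmark is the finite-dimensional theory, in which a gain $\gamma$ is achievable if and only if two LMIs and a coupling condition are feasible~\cite{ga}. We show that the same three LMIs, applied to a suitable plant of order $O(d^K)$, determine the optimal gain of the delay system to within $O(2^{-d})$. The lower bound holds against all linear time-invariant controllers. The upper bound is attained by an explicit controller with $O(d^{K+1})$ states and $O(d^K)$ point delays. For fixed $K$, this gives an algorithm whose running time is polynomial in the number of digits, the length of the data and a condition number of the plant (Theorems~\ref{thm:transfer}, \ref{thm:LMI} and~\ref{thm:poly}).

Our approach is to approximate the set of acceptable controllers instead of the plant. At high frequency, this set is described by a quadratic form which depends on the delays. We factor the form as $M^{-*}JM^{-1}$, where $J$ is constant and $M$ contains only nonnegative integer combinations of the delays, in the sense that $k\cdot\tau\ge0$ for each term $e^{-s\,k\cdot\tau}$. The factorization is a formal identity, so it survives when the delays are replaced by any all-pass functions for which $M$ remains causal. The original and the substitute problem then agree at high frequency after a causal change of variables. Hence the substitutes need to be accurate only on a band of width $O(d)$.

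Several ideas are borrowed. Meinsma and Zwart~\cite{mz} used a causal factor to remove the irrational part of a $J$-spectral factorization for dead-time systems. Factorization near a constant in a Banach algebra is classical~\cite{cg}. Sign-preserving decomposition of a vector into small integer vectors goes back to Frank and Tardos~\cite{ft}, and our hardness proof is modeled on that of Dyer and Frieze for volumes~\cite{df}. The results are restricted to plants of retarded type which satisfy the regularity assumptions of~\cite{dgkf}.

This paper is organized as follows. Sections~\ref{sec:problem} and~\ref{sec:framework} state the problem and define the admissible substitutes for the delays. In Section~\ref{sec:factor} we construct the causal factor, and in Section~\ref{sec:transfer} we use it to compare the optimal gains. Sections~\ref{sec:SD} and~\ref{sec:MD} construct admissible substitutes for one and for several delays. Section~\ref{sec:LMI} gives the LMI conditions, and Section~\ref{sec:poly} bounds the cost of solving them. Section~\ref{sec:examples} uses an exactly solvable family of examples to prove the two lower bounds.

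\section{Notation}
For matrices, $\norm{\cdot}$ is the spectral norm and $^*$ is the conjugate transpose. $H_\infty$ denotes the bounded holomorphic matrix functions on $\mathrm{Re}\,s>0$ which are real for real $s$, with norm $\norm{\cdot}_\infty$. A rational function is stable if it belongs to $H_\infty$, and all-pass if it has modulus one on the imaginary axis. We write $[K]=\{1,\dots,K\}$ and $\T$ for the unit circle. For $k\in\Z^K$, we set $|k|=\sum_i|k_i|$ and $\zeta^k=\prod_i\zeta_i^{k_i}$. The main symbols are collected in the Appendix.

\section{The Output-Feedback Problem for Multi-Delay Systems}\label{sec:problem}
We consider plants of the form
\begin{equation}\label{eqn:plant}
\bmat{\dot x(t)\\ z(t)\\ y(t)}=\sum_{i=0}^K P_i\bmat{x(t-\tau_i)\\ w(t-\tau_i)\\ u(t-\tau_i)},\qquad
P_i=\bmat{A_i&B_{1i}&B_{2i}\\ C_{1i}&0&D_{12i}\\ C_{2i}&D_{21i}&0},
\end{equation}
where $\tau_0=0$ and $\tau=(\tau_1,\dots,\tau_K)$ has positive real entries. The state $x$, disturbance $w$ and control $u$ have dimensions $n$, $n_w$ and $n_u$. The outputs $z$ and $y$ are the regulated output and the measurement. We denote by $\gamma_*$ the infimum of the $L_2$ gain from $w$ to $z$ over all internally stabilizing, causal, linear time-invariant controllers from $y$ to $u$.

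Set $\zeta_0=1$ and $A(\zeta)=\sum_{i=0}^KA_i\zeta_i$, and define the other coefficients in the same way. Let
\[
T(s,\zeta)=\bmat{T_{11}&T_{12}\\T_{21}&T_{22}}=\bmat{0&D_{12}(\zeta)\\D_{21}(\zeta)&0}+\bmat{C_1(\zeta)\\C_2(\zeta)}(sI-A(\zeta))^{-1}\bmat{B_1(\zeta)&B_2(\zeta)}.
\]
If $\theta=(\theta_1,\dots,\theta_K)$ is a tuple of functions of $s$, we write $T^\theta(s)=T(s,\theta(s))$, and likewise for other functions of $(s,\zeta)$. The transfer function of~\eqref{eqn:plant} is $T^\ee$, where $\ee(s)=(e^{-s\tau_1},\dots,e^{-s\tau_K})$. We make the following assumptions.
\begin{itemize}
\item[A1.] Some strictly proper finite-dimensional controller stabilizes the plant exponentially.
\item[A2.] On $\T^K$, $D_{12}^*D_{12}=\Lambda_1$ and $D_{21}D_{21}^*=\Lambda_2$ are constant and positive definite.
\item[A3.] For all $\omega\in\R$ and $\zeta=\ee(\ii\omega)$, the matrices $\bmat{A-\ii\omega I&B_2\\C_1&D_{12}}$ and $\bmat{A-\ii\omega I&B_1\\C_2&D_{21}}$ have full column rank and full row rank, respectively.
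\item[A4.] $\gamma_*>0$.
\end{itemize}
Assumption A2 holds, in particular, if $D_{12}$ has full column rank, $D_{21}$ has full row rank and neither is delayed. It places no restriction on the delays in $A$, $B_j$ and $C_j$.

\subsection{Reduction to a Stable Plant}
Let $(A_c,B_c,C_c)$ realize the controller in A1. This realization is stabilizable and detectable, so there are $L_1,L_2$ for which $A_c+B_cL_1$ and $A_c+L_2C_c$ are Hurwitz. Connect the plant to
\begin{equation}\label{eqn:pre}
\dot\xi=A_c\xi+B_cy-L_2v,\qquad u=C_c\xi+v,\qquad r=y-L_1\xi .
\end{equation}
The result is an exponentially stable plant of the form~\eqref{eqn:plant}, with control $v$, measurement $r$, and the same $\tau$, $D_{12}$ and $D_{21}$. The map $(u,y)\mapsto(v,r)$ has state matrix $A_c+L_2C_c$, and its inverse has state matrix $A_c+B_cL_1$. Both maps are stable, so the stabilizing controllers of the two plants correspond and give the same closed loop.

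Assumption A3 is preserved. Indeed, if $w=0$ and a sinusoid $v$ produces $z=0$, then A3 gives $x=0$ and $u=0$, hence $y=0$ and $v=0$. Similarly, for any sinusoid $r$, A3 provides a $w$ which produces the pair $(u,y)$ corresponding to $(0,r)$.

We therefore assume from now on that~\eqref{eqn:plant} is exponentially stable. The stabilizing controllers are then $u=Q(y-T_{22}^\ee u)$ with $Q\in H_\infty$. Thus $\gamma_*=\gamma^\ee$, where
\[
\gamma^\theta:=\inf_{Q\in H_\infty}\norm{\mathcal T^\theta(Q)}_\infty,\qquad \mathcal T^\theta(Q):=T^\theta_{11}+T^\theta_{12}QT^\theta_{21}.
\]

\subsection{A Condition Number}
By stability and A2--A4, there is an integer $\rho\ge2$ such that, on the imaginary axis,
\begin{equation}\label{eqn:rho}
\begin{gathered}
\sum_{i=0}^K\norm{P_i}\le\rho,\qquad \max_i\tau_i\le\rho,\qquad \norm{(sI-A^\ee)^{-1}}\le\rho,\\
(T_{12}^\ee)^*T^\ee_{12}\ge\rho^{-2}I,\qquad T^\ee_{21}(T_{21}^\ee)^*\ge\rho^{-2}I,\qquad \gamma_*\ge\rho^{-1}.
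\end{gathered}
\end{equation}
Letting $\omega\to\infty$ shows that $\Lambda_1,\Lambda_2\ge\rho^{-2}I$.

Below, $C$ denotes $\rho^c$ for an absolute constant $c$, which may change from line to line. In particular, $C$ does not otherwise depend on $K$ or on the dimensions. We set $\Omega=\rho^{c_1}$ and consider integers $d\ge c_2\log_2\rho$. Here $c_1$ and $c_2$ are absolute integers, large enough to meet finitely many requirements. In Sections~\ref{sec:framework}--\ref{sec:transfer}, the constants $C$ do not depend on $c_1$ or $c_2$.

\section{A Framework for Replacing the Delays}\label{sec:framework}
Define
\[
a=d\,\Omega,\qquad S_d=\{k\in\Z^K:\ |k|\le5d,\ k\cdot\tau\ge0\}.
\]
For $k\in S_d$, the function $\ee^k=e^{-s\,k\cdot\tau}$ is causal, even though some entries of $k$ may be negative. We require the same of the substitutes.

\begin{defn}
A tuple $\theta$ of real rational all-pass functions is \emph{$d$-admissible} if
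\begin{enumerate}
\item $\theta^k$ is stable for every $k\in S_d$, and
\item $|\theta_i(\ii\omega)-e^{-\ii\omega\tau_i}|\le4^{-d}$ for all $i\in[K]$ and $|\omega|\le3a$.
\end{enumerate}
\end{defn}

Each $\theta_i$ is stable, because $S_d$ contains the unit vectors. The \emph{surrogate plant} is obtained from~\eqref{eqn:plant} by passing each component of $(x,w,u)$ through the filter $\theta_i$ instead of the delay $\tau_i$. It has transfer function $T^\theta$ and order
\begin{equation}\label{eqn:order}
\nu=n+(n+n_w+n_u)\sum_{i=1}^K\deg\theta_i .
\end{equation}

\begin{lem}\label{lem:surrogate}
If $\theta$ is $d$-admissible, the surrogate plant is exponentially stable. On the imaginary axis, $\norm{T^\theta}\le3\rho^3$, $\norm{T^\theta_{11}}\le2\rho^3$, and the least singular values of $T_{12}^\theta$ and $T_{21}^\theta$ are at least $1/(2\rho)$. Moreover, $\norm{T^\theta-T^\ee}\le C4^{-d}$ for $|\omega|\le3a$.
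\end{lem}
\begin{IEEEproof}
Let $\theta_t=(1-t)\ee+t\theta$ for $t\in[0,1]$. Its entries have modulus at most one in the closed right half-plane, so $\norm{A(\theta_t)}\le\rho$ there. For $|\omega|\le3a$ we have $\norm{A(\theta_t)-A(\ee)}\le\rho4^{-d}\le1/(2\rho)$. For $|\omega|\ge3a$ we have $|\omega|\ge2\rho$. In both cases, $\norm{(\ii\omega I-A(\theta_t))^{-1}}\le2\rho$.

The right half-plane zeros of $\det(sI-A(\theta_t))$ lie in $|s|\le\rho$ and never meet the axis. Their number is therefore independent of $t$, and equals zero. The characteristic polynomial of the surrogate is $\det(sI-A(\theta))$ times a product of stable denominators, which proves stability.

The upper bounds and the estimate for $T^\theta-T^\ee$ follow from the resolvent bound. For $|\omega|\le3a$, that estimate and~\eqref{eqn:rho} bound the singular values. For $|\omega|\ge3a$, use A2 and the fact that $T^\theta$ differs from its feedthrough term by at most $2\rho^2/\Omega$.
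\end{IEEEproof}

Outside the band $|\omega|\le3a$, the difference $T^\theta-T^\ee$ is in general not exponentially small. The next two sections show that it nevertheless has almost no effect on the optimal gain.

\section{A Causal Factorization at High Frequency}\label{sec:factor}
Fix a level $\gamma$ in the interval $\mathcal I=[1/(2\rho),4\rho^3]$. We begin by writing the constraint $\norm{T_{11}+T_{12}QT_{21}}\le\gamma$ as a quadratic inequality on the graph of $Q$. Define
\begin{equation}\label{eqn:Pi}
\begin{gathered}
\Gamma=T_{21}T_{21}^*,\qquad F=T_{11}T_{21}^*\Gamma^{-1},\qquad E=\gamma^2I-T_{11}T_{11}^*+F\Gamma F^*,\\
\Pi=\bmat{T_{12}&F}^*E^{-1}\bmat{T_{12}&F}-\bmat{0&0\\0&\Gamma^{-1}} .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:form}
Suppose $T_{11},T_{12},T_{21},Q$ are complex matrices for which $\Gamma>0$ and $E>0$. Let $\mathcal T=T_{11}+T_{12}QT_{21}$ and $q=\bmat{Q\\I}^*\Pi\bmat{Q\\I}$. If $\norm{\mathcal T}\le\gamma$, then $q\le0$. If $q\le\delta I$ with $\delta\ge0$, then $\norm{\mathcal T}^2\le\gamma^2(1+\delta\norm\Gamma)$.
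\end{lem}
\begin{IEEEproof}
Put $Z=F+T_{12}Q$. Since $T_{11}T_{21}^*=F\Gamma$, expansion gives
\[
\mathcal T\mathcal T^*=\gamma^2I-E+Z\Gamma Z^*,\qquad q=Z^*E^{-1}Z-\Gamma^{-1}.
\]
For $t>0$, each of the inequalities $Z\Gamma Z^*\le tE$ and $Z^*E^{-1}Z\le t\Gamma^{-1}$ is equivalent to $\norm{E^{-1/2}Z\Gamma^{1/2}}^2\le t$. The first claim is the case $t=1$. For the second, take $t=1+\delta\norm\Gamma$, and note that $\gamma^2I-E=T_{11}(I-T_{21}^*\Gamma^{-1}T_{21})T_{11}^*\ge0$.
\end{IEEEproof}

We now regard $\zeta$ as a free variable, and consider series with real matrix coefficients,
\[
G=\sum_{j\ge0}G_j(\zeta)s^{-j},\qquad G_j=\sum_{k\in\Z^K}G_{jk}\zeta^k .
\]
We set
\[
\norm{G_j}_1=\sum_k\norm{G_{jk}},\qquad \norm G_\Omega=\sum_j\norm{G_j}_1\Omega^{-j},\qquad G^*=\sum_{j,k}(-1)^jG_{jk}^T\zeta^{-k}s^{-j}.
\]
The norm $\norm\cdot_\Omega$ is complete and submultiplicative, and $\norm{G^*}_\Omega=\norm G_\Omega$. A series of finite norm converges absolutely for $|s|\ge\Omega$ and $\zeta\in\T^K$. When $s$ is also imaginary, $G^*$ is the conjugate transpose of $G$. Let $\mathcal D_l$ be the class of series whose nonzero terms satisfy $|k|\le lj$. This class is closed under sums, products, $^*$ and limits.

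\begin{lem}\label{lem:factor}
Let $J=\mathrm{diag}(\gamma^{-2}\Lambda_1,-\Lambda_2^{-1})$. For $|\omega|\ge\Omega$ and $\zeta\in\T^K$, we have $\Gamma>0$, $E>0$ and $\norm\Pi\le C$. Furthermore, there is a series $m=\sum_{j\ge1}m_j(\zeta)s^{-j}\in\mathcal D_5$, containing only exponents with $k\cdot\tau\ge0$, such that $\mu:=\norm m_\Omega\le C/\Omega$ and
\begin{equation}\label{eqn:factor}
(I+m)^*\,\Pi\,(I+m)=J .
\end{equation}
\end{lem}
\begin{IEEEproof}
Expanding the resolvent shows that the coefficient of $s^{-j}$ in $T$ has degree at most $j+1$ in $\zeta$, and has norm at most $\rho^{j+1}$. By A2, the term of order zero in $\Gamma$ is the constant $\Lambda_2$. Also, $T_{11}$ has no term of order zero. Hence $\Gamma$, $T_{11}T_{21}^*$ and $T_{11}T_{11}^*$ belong to $\mathcal D_3$.

For $\Omega\ge C$, Neumann series now show that $\Gamma^{-1}$, $F$, $E$ and $E^{-1}$ belong to $\mathcal D_3$, and that
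\[
\norm{\Gamma^{\pm1}-\Lambda_2^{\pm1}}_\Omega+\norm F_\Omega+\norm{E^{\pm1}-\gamma^{\pm2}I}_\Omega\le C/\Omega .
\]
This gives the positivity of $\Gamma$ and $E$. The coefficient of $s^{-j}$ in $\Pi$ has degree at most $3j+2$, and by A2 the term of order zero is $J$. Thus $H:=\Pi-J$ lies in $\mathcal D_5$, has no term of order zero, and satisfies $H=H^*$ and $\delta:=\norm H_\Omega\le C/\Omega$.

Let $\mathcal P_+$ keep the terms with $k\cdot\tau>0$, halve those with $k\cdot\tau=0$, and discard the rest. This map does not increase the norm, and $\mathcal P_+G+(\mathcal P_+G)^*=G$ whenever $G=G^*$. Consider the equation
\begin{equation}\label{eqn:recursion}
m=-J^{-1}\mathcal P_+\left[H+Hm+m^*H+m^*\Pi m\right].
\end{equation}
Its right side preserves the closed space of series in $\mathcal D_5$ which have no term of order zero and no exponent with $k\cdot\tau<0$.

Put $\kappa=\max(\norm J,\norm{J^{-1}})\le C$, and take $\Omega$ so large that $\delta\le1/(12\kappa^3)$. On the ball $\norm m_\Omega\le2\kappa\delta$, the right side of~\eqref{eqn:recursion} has norm at most $\kappa\delta(1+12\kappa^3\delta)\le2\kappa\delta$. Its Lipschitz constant is at most $10\kappa^3\delta<1$. Hence there is a fixed point in this ball. The bracket in~\eqref{eqn:recursion} is self-adjoint, so it equals $-(Jm+m^*J)$. This identity is~\eqref{eqn:factor}.
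\end{IEEEproof}

Equation~\eqref{eqn:recursion} expresses $m_j$ in terms of $m_1,\dots,m_{j-1}$, so each coefficient is found by finitely many matrix operations. The series $m$ is defined only for large $s$. To obtain a stable filter, we expand it in powers of $\lambda=a/(s+a)$ and truncate. Since $1/s=\lambda/(a(1-\lambda))$, this gives
\begin{equation}\label{eqn:M}
M(s,\zeta)=I+\sum_{l=1}^dN_l(\zeta)\lambda^l,\qquad N_l=\sum_{j=1}^l\binom{l-1}{j-1}a^{-j}m_j .
\end{equation}

\begin{lem}\label{lem:filter}
The filter $M$ contains only exponents $k\in S_d$, and $\sum_{l=1}^d\norm{N_l}_1\le\mu$. For $|\omega|\ge3a$ and $\zeta\in\T^K$,
\[
\norm{M^*\Pi M-J}\le C2^{-d}.
\]
\end{lem}
\begin{IEEEproof}
The first claim follows from Lemma~\ref{lem:factor}. Since $\sum_{l\le d}\binom{l-1}{j-1}=\binom dj\le d^j$ and $a=d\,\Omega$, we have
\[
\sum_{l=1}^d\norm{N_l}_1\le\sum_j\norm{m_j}_1(d/a)^j=\mu .
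\]
Define $N_l$ for all $l\ge1$ by~\eqref{eqn:M}. Because $d\ge2$,
\[
\sum_{l\ge1}\norm{N_l}_1(2/3)^l\le\sum_j\norm{m_j}_1(2/a)^j\le\mu .
\]
If $|\omega|\ge3a$, then $|\lambda|\le1/3$. Therefore $m=\sum_lN_l\lambda^l$ converges absolutely, and $\norm{I+m-M}\le2^{-d}\mu$. Now apply~\eqref{eqn:factor}.
\end{IEEEproof}

\section{An Equivalence of Optimal Gains}\label{sec:transfer}
The following theorem is the central result of the paper. It converts controllers in both directions between the delay system and the surrogate.

\begin{thm}\label{thm:transfer}
Suppose $\theta$ is $d$-admissible and $\gamma\in\mathcal I$. Let $(\alpha,\beta)$ be either $(\theta,\ee)$ or $(\ee,\theta)$. Given $Q\in H_\infty$ with $\norm{\mathcal T^\alpha(Q)}_\infty\le\gamma$, define
\begin{equation}\label{eqn:transfer}
\bmat{U\\V}=M^\beta(M^\alpha)^{-1}\bmat{Q\\I},\qquad Q'=UV^{-1}.
\end{equation}
Then $U,V,Q'\in H_\infty$, $\norm{V-I}_\infty\le1/2$, and
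\[
\norm{\mathcal T^\beta(Q')}_\infty\le\gamma+C2^{-d}.
\]
Consequently, $|\gamma^\theta-\gamma_*|\le C2^{-d}$.
\end{thm}
\begin{IEEEproof}
We first establish causality. The bounds of Lemma~\ref{lem:surrogate} hold for both $\alpha$ and $\beta$. They give
\[
\norm Q_\infty\le4\rho^2(\gamma+2\rho^3)\le24\rho^5 .
\]
For $k\in S_d$, the functions $\alpha^k$ and $\beta^k$ belong to $H_\infty$ and have norm one. By Lemma~\ref{lem:filter}, $M^\alpha$ and $M^\beta$ therefore belong to $H_\infty$ and lie within distance $\mu$ of $I$. Choose $\Omega$ so large that $6\mu(1+24\rho^5)\le1$. Then $W=M^\beta(M^\alpha)^{-1}$ belongs to $H_\infty$, and $\norm{W-I}_\infty\le3\mu$. It follows that $\norm{V-I}_\infty\le1/2$. Hence $Q'\in H_\infty$ and $\norm{Q'}_\infty\le C$.

Next, we bound $\mathcal T^\beta(Q')$ at almost every frequency. Suppose $|\omega|\le3a$. For $k\in S_d$ we have $|\alpha^k-\beta^k|\le5d\,4^{-d}$. Thus $\norm{W-I}\le C2^{-d}$, and so $\norm{Q'-Q}\le C2^{-d}$. Lemma~\ref{lem:surrogate} gives $\norm{T^\beta-T^\alpha}\le C2^{-d}$. Therefore $\norm{\mathcal T^\beta(Q')}\le\gamma+C2^{-d}$.

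Suppose now that $|\omega|\ge3a$. Both $\alpha(\ii\omega)$ and $\beta(\ii\omega)$ lie in $\T^K$, so Lemma~\ref{lem:filter} applies to each of them. We obtain
\[
\norm{W^*\Pi^\beta W-\Pi^\alpha}=\norm{(M^\alpha)^{-*}\left[(M^\beta)^*\Pi^\beta M^\beta-(M^\alpha)^*\Pi^\alpha M^\alpha\right](M^\alpha)^{-1}}\le C2^{-d}.
\]
By the first part of Lemma~\ref{lem:form}, the form $\Pi^\alpha$ is nonpositive on the graph of $Q$. Hence
\[
\bmat{Q'\\I}^*\Pi^\beta\bmat{Q'\\I}=V^{-*}\bmat{Q\\I}^*W^*\Pi^\beta W\bmat{Q\\I}V^{-1}\le C2^{-d}I .
\]
The second part of Lemma~\ref{lem:form} now gives $\norm{\mathcal T^\beta(Q')}\le\gamma+C2^{-d}$.

Finally, we compare the infima. We have $1/\rho\le\gamma_*\le\rho^3$ and $\gamma^\theta\le2\rho^3$. Taking $\alpha=\ee$ and letting $\gamma$ decrease to $\gamma_*$ gives $\gamma^\theta\le\gamma_*+C2^{-d}$. Taking $\alpha=\theta$ gives
\[
\gamma_*\le\max\{\gamma^\theta,1/(2\rho)\}+C2^{-d}.
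\]
For $c_2$ large we have $C2^{-d}<1/(2\rho)$, so the maximum must equal $\gamma^\theta$.
\end{IEEEproof}

Note that the connection~\eqref{eqn:pre} does not involve the delays, and so commutes with their replacement by $\theta$. For an unstable plant, $\gamma^\theta$ is therefore also the optimal gain of the surrogate formed from the original data.

\section{Admissible Substitutes: Single Delay}\label{sec:SD}
We first treat one delay, where the usual approximation is already admissible. The diagonal Pad\'e approximant of $e^{-x}$ of degree $p$ is
\[
R_p(x)=\frac{b_p(-x)}{b_p(x)},\qquad b_p(x)=\sum_{l=0}^p\binom pl\frac{(2p-l)!}{(2p)!}x^l .
\]
We use three classical facts~\cite{baker,grosswald}. The polynomial $b_p$ is Hurwitz. The polynomial $|b_p(\ii y)|^2$ has nonnegative coefficients in $y^2$, and so is at least one. Lastly,
\[
b_p(x)e^{-x}-b_p(-x)=\frac{(-1)^{p+1}x^{2p+1}}{(2p)!}\int_0^1t^p(1-t)^pe^{-xt}\,dt .
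\]
Thus $R_p$ is stable and all-pass, and
\begin{equation}\label{eqn:pade}
|R_p(\ii y)-e^{-\ii y}|\le\frac{|y|^{2p+1}}{(2p+1)!}\le\left(\frac{e|y|}{2p+1}\right)^{2p+1}\le4^{-p}\qquad\text{for }|y|\le p/3 .
\end{equation}

\begin{cor}
Let $K=1$ and $\theta(s)=R_p(\tau_1s)$. Then $|\gamma^\theta-\gamma_*|\le C2^{-p/C}$ for all $p\ge C$.
\end{cor}
\begin{IEEEproof}
Take $d=\lfloor p/(9\Omega\rho)\rfloor$. The set $S_d$ consists of nonnegative integers, so $\theta^k$ is stable for $k\in S_d$. By~\eqref{eqn:pade}, $\theta$ is $d$-admissible. Apply Theorem~\ref{thm:transfer}.
\end{IEEEproof}

Pad\'e designs have served as a numerical reference for the optimal gain, for example in~\cite{peet20}. The corollary justifies this practice for one delay. It concerns only the value of the gain: Section~\ref{sec:examples} shows that the Pad\'e controller itself can be far less accurate unless it is corrected by~\eqref{eqn:transfer}.

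\section{Admissible Substitutes: Multiple Delays}\label{sec:MD}
With several delays, separate Pad\'e approximants are generally not admissible. For instance, if $\tau_2>\tau_1$, then $\theta_2/\theta_1$ must be stable. We therefore build all of the delays from a common set of shorter ones.

\begin{lem}\label{lem:cone}
There are $K'\le K$ vectors $v^1,\dots,v^{K'}\in\Z^K$ and numbers $h_j>0$ such that
\[
\tau=\sum_jh_jv^j,\qquad 0\le v^j_i\le(5d)^{K-1},\qquad k\cdot v^j\ge0\ \text{ for all }k\in S_d .
\]
\end{lem}
\begin{IEEEproof}
The polyhedral cone $\{t\in\R^K:k\cdot t\ge0\text{ for all }k\in S_d\}$ contains $\tau$. It lies in the nonnegative orthant, and so is generated by its extreme rays. Each extreme ray is orthogonal to $K-1$ linearly independent elements of $S_d$. It is therefore spanned by a vector of cofactors, whose entries are integers bounded by $(5d)^{K-1}$ by Hadamard's inequality. By Carath\'eodory's theorem, $\tau$ is a positive combination of at most $K$ such vectors.
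\end{IEEEproof}

\begin{lem}\label{lem:admissible}
With $v^j$ and $h_j$ as in Lemma~\ref{lem:cone}, define
\begin{equation}\label{eqn:theta}
p_j=2Kd+\lceil9ah_j\rceil,\qquad \theta_i(s)=\prod_jR_{p_j}(h_js)^{v^j_i}.
\end{equation}
Then $\theta$ is $d$-admissible, and $\deg\theta_i\le9\Omega\rho\,d+K^2(5d)^K$.
\end{lem}
\begin{IEEEproof}
For $k\in S_d$, the function $\theta^k=\prod_jR_{p_j}(h_js)^{k\cdot v^j}$ has nonnegative exponents, and is therefore stable.

If $|\omega|\le3a$, then $|h_j\omega|\le p_j/3$. By~\eqref{eqn:pade}, each factor of $\theta_i$ differs from the corresponding delay by at most $4^{-2Kd}$. The factors have modulus one, and their number is at most $K(5d)^{K-1}\le(10d)^{K-1}\le4^{2d(K-1)}$. Thus $|\theta_i-e^{-\ii\omega\tau_i}|\le4^{-2d}$.

Finally, $\deg\theta_i=\sum_jv_i^jp_j\le9a\tau_i+K(5d)^{K-1}(2Kd+1)$, which gives the stated bound.
\end{IEEEproof}

The exponent improves when the delays are rationally dependent. Suppose they span a space of dimension $r$ over the rationals. For large $d$, the set $S_d$ contains $K-r$ fixed independent relations $k\cdot\tau=0$, together with their negatives. These can be included among the $K-1$ vectors which define each extreme ray. Then $v^j_i=O(d^{r-1})$ and $\deg\theta_i=O(d^r)$, with constants depending on the relations.

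\section{LMI Conditions for Optimal Output Feedback}\label{sec:LMI}
Let $\theta$ be given by~\eqref{eqn:theta}, and mark the state-space matrices of the surrogate plant with a hat. The surrogate has no feedthrough from $w$ to $z$ or from $u$ to $y$. Since $\theta_i(\infty)=\pm1$, we also have $\hat D_{12}^T\hat D_{12}=\Lambda_1$ and $\hat D_{21}\hat D_{21}^T=\Lambda_2$. Put
\begin{align*}
A_X&=\hat A-\hat B_2\Lambda_1^{-1}\hat D_{12}^T\hat C_1, & C_X&=(I-\hat D_{12}\Lambda_1^{-1}\hat D_{12}^T)\hat C_1,\\
A_Y&=\hat A-\hat B_1\hat D_{21}^T\Lambda_2^{-1}\hat C_2, & B_Y&=\hat B_1(I-\hat D_{21}^T\Lambda_2^{-1}\hat D_{21}).
\end{align*}
We consider the following conditions on symmetric matrices $X,Y\in\R^{\nu\times\nu}$, which are LMIs after a Schur complement:
\begin{equation}\label{eqn:LMI}
\begin{gathered}
A_XX+XA_X^T+XC_X^TC_XX+\gamma^{-2}\hat B_1\hat B_1^T-\hat B_2\Lambda_1^{-1}\hat B_2^T<0,\\
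A_Y^TY+YA_Y+YB_YB_Y^TY+\gamma^{-2}\hat C_1^T\hat C_1-\hat C_2^T\Lambda_2^{-1}\hat C_2<0,\\
\bmat{X&\gamma^{-1}I\\\gamma^{-1}I&Y}>0 .
\end{gathered}
\end{equation}
By the theorem of Gahinet and Apkarian~\cite{ga}, these conditions are feasible if and only if some finite-dimensional controller stabilizes the surrogate with gain less than $\gamma$. Such a controller, of order $\nu$, is obtained from $X$ and $Y$ by rational matrix operations~\cite{gahinet}.

\begin{thm}\label{thm:LMI}
Suppose the plant~\eqref{eqn:plant} is exponentially stable and satisfies A2 and~\eqref{eqn:rho}. Let $d\ge c_2\log_2\rho$ and $\gamma\in\mathcal I$. Then the conditions~\eqref{eqn:LMI} have size
\[
\nu\le n+(n+n_w+n_u)\left(CKd+K^3(5d)^K\right),
\]
and the following statements hold.
\begin{enumerate}
\item If~\eqref{eqn:LMI} is infeasible, then $\gamma_*\ge\gamma-C2^{-d}$.
\item If~\eqref{eqn:LMI} is feasible, then the controller $u=Q'(y-T^\ee_{22}u)$ defined by~\eqref{eqn:transfer} stabilizes~\eqref{eqn:plant} exponentially, with gain at most $\gamma+C2^{-d}$. It is a retarded system with at most $(10d+1)^K$ point delays and, for a fixed plant, $O(d^{K+1})$ states.
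\end{enumerate}
\end{thm}
\begin{IEEEproof}
The bound on $\nu$ follows from~\eqref{eqn:order} and Lemma~\ref{lem:admissible}.

For the first statement, note that $\gamma^\theta$ is approached by rational $Q$. Indeed, map the half-plane to the unit disc, with coordinate $\xi$. Since $T^\theta$ is continuous on the closed disc, replacing $Q(\xi)$ by $Q(t\xi)$ increases the gain by $o(1)$ as $t\uparrow1$. Moreover, $Q(t\xi)$ is a uniform limit of polynomials. Infeasibility therefore implies $\gamma^\theta\ge\gamma$, and Theorem~\ref{thm:transfer} applies.

For the second statement, let $\hat K$ be the controller obtained from $X$ and $Y$, and put $Q=\hat K(I-T^\theta_{22}\hat K)^{-1}$. This function is stable and rational, of order at most $2\nu$. Theorem~\ref{thm:transfer} with $(\alpha,\beta)=(\theta,\ee)$ bounds the gain.

It remains to realize $Q'$. The factor $M^\ee$ is a chain of $d$ first-order filters followed by the point delays $k\cdot\tau$, $k\in S_d$. The factor $M^\theta$ is rational. For $k\in S_d$ we have $0\le k\cdot v^j\le5d\sum_iv^j_i$, so its entries have a common denominator of degree at most $d+5d\sum_i\deg\theta_i$. Its inverse is stable and has the same McMillan degree. Hence $U$ and $V$ are the outputs of an exponentially stable retarded system of the stated size.

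Given $r=y-T_{22}^\ee u$, we implement $Q'$ by $e=r-(V-I)e$ and $u=Ue$. Here $V-I$ is strictly proper and has norm at most $1/2$, so this loop is exponentially stable. Since $r=T_{21}^\ee w$, the closed loop is a cascade of exponentially stable systems.
\end{IEEEproof}

For a fixed plant, accuracy $\epsilon$ is thus reached with $d=\log_2(1/\epsilon)+O(1)$, and with an LMI of size $O(\log^K(1/\epsilon))$.

\section{A Polynomial-Time Implementation}\label{sec:poly}
A small LMI need not have a solution of small bit length. In this section we bound the cost in the Turing model.

\begin{thm}\label{thm:poly}
For each fixed $K$ there is an algorithm with the following properties. Its input is an exponentially stable plant~\eqref{eqn:plant} with rational matrices and delays satisfying A2, an integer $\rho$ satisfying~\eqref{eqn:rho}, and an integer $b\ge1$. It returns a number within $2^{-b}$ of $\gamma_*$, and an exponentially stabilizing controller with gain at most $\gamma_*+2^{-b}$. Its running time is polynomial in $b$, $\rho$ and the binary length of the data.
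\end{thm}
\begin{IEEEproof}
Take $d=b+O(\log\rho)$. Below, $L$ denotes a known polynomial in $b$, $\rho$ and the length of the data, which may change from line to line.

For fixed $K$, the vectors $v^j$ and the rational numbers $h_j$ in Lemma~\ref{lem:cone} are found in polynomial time by enumeration. We realize each $\theta_i$ as a cascade of Pad\'e factors. The surrogate then has rational matrices of length at most $L$. Since $\hat A$ is Hurwitz, the solution of $\hat A^TZ+Z\hat A=-I$ has polynomial length, and so $\norm{(sI-\hat A)^{-1}}_\infty\le2\norm Z\le2^L$.

For $\eta\in(0,1)$, add a disturbance which enters the surrogate's state equation through $\eta I$. Also append $\eta$ times the state to the regulated output. Let $\gamma_\eta$ be the new optimal gain. Near-optimal $Q$ satisfy $\norm Q_\infty\le C$, so $\gamma^\theta\le\gamma_\eta\le\gamma^\theta+2^L\eta$. Choose $\eta=2^{-L}$ so that $\gamma_{2\eta}\le\gamma^\theta+2^{-d}$.

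This modification adds $\eta^2(X^2+\gamma^{-2}I)$ and $\eta^2(Y^2+\gamma^{-2}I)$ to the first two inequalities in~\eqref{eqn:LMI}. Let $\mathcal F_\eta$ be the resulting convex feasible set. Testing the first inequality on an eigenvector of $X$ with eigenvalue $t>0$ gives
\[
\eta^2t^2\le2\norm{A_X}t+\norm{\hat B_2\Lambda_1^{-1}\hat B_2^T},
\]
and a similar bound holds for $Y$. Hence $\mathcal F_\eta$ lies in a ball of radius $2^L$.

If $\gamma>\gamma_{2\eta}$, there is a pair $(X,Y)\in\mathcal F_{2\eta}$. It satisfies the first two inequalities of $\mathcal F_\eta$ with margin $3\eta^2\gamma^{-2}$. Adding a sufficiently small multiple $2^{-L}I$ to $X$ and $Y$ gives a margin in all three. Thus $\mathcal F_\eta$ contains a ball of radius $2^{-L}$.

In polynomial time, the ellipsoid method~\cite{gls} therefore either finds a rational point of $\mathcal F_\eta$, or establishes that $\gamma\le\gamma_{2\eta}$. Bisection on $\mathcal I$ yields a level $\gamma\le\gamma^\theta+2^{1-d}$, together with a controller which achieves this level for the surrogate.

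Finally, we compute $m_1,\dots,m_d$ from~\eqref{eqn:Pi} and~\eqref{eqn:recursion} by arithmetic on truncated series. There are $O(d^{K+1})$ coefficient matrices. Their entries have norm at most $\Omega^d$, and are polynomials of degree $O(d)$, with integer coefficients, in $1/2$, $\gamma^{\pm1}$ and the entries of the data and of $\Lambda_1^{-1},\Lambda_2^{-1}$. They therefore have polynomial length. The construction in Theorem~\ref{thm:LMI} now gives the controller, and Theorem~\ref{thm:transfer} gives the error bounds.
\end{IEEEproof}

For an unstable plant, the same conclusion holds if the system~\eqref{eqn:pre} is supplied with the data. In that case, $\rho$ refers to the stabilized plant.

\section{Exactly Solvable Examples}\label{sec:examples}
In this section we show that the delays in the controller, and the restriction to fixed $K$, are both needed. Let $g$ be the transfer function of a stable, strictly proper retarded system with $\norm g_\infty\le1/2$. Consider the plant
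\begin{equation}\label{eqn:example}
z_1=\frac{2}{s+1}\,w+\frac{s-1}{s+1}\,u,\qquad z_2=g\,w,\qquad y=w .
\end{equation}
It satisfies A1--A3, and its stabilizing controllers are $u=Qy$ with $Q\in H_\infty$. Let $d\sigma=d\omega/(\pi(1+\omega^2))$ be the Poisson measure of the point $s=1$.

\begin{lem}\label{lem:example}
The optimal gain of~\eqref{eqn:example} is the unique root in $[1,\infty)$ of
\[
\Phi(\gamma)=\int\log(\gamma^2-|g|^2)\,d\sigma .
\]
In particular, $\gamma_*^2=1+\int|g|^2d\sigma+O(\norm g_\infty^4)$.
\end{lem}
\begin{IEEEproof}
As $Q$ ranges over $H_\infty$, the function $f=(2+(s-1)Q)/(s+1)$ ranges over all $f\in H_\infty$ with $f(1)=1$. The gain is at most $\gamma$ if and only if $|f|^2\le\gamma^2-|g|^2$ on the axis. In that case $\gamma\ge1$, and Jensen's inequality gives
\begin{equation}\label{eqn:jensen}
0=\log|f(1)|^2\le\int\log|f|^2d\sigma\le\Phi(\gamma).
\end{equation}
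The function $\Phi$ is increasing, and has a root with $1\le\gamma^2\le1+\norm g_\infty^2$. At this root, the outer function with $|f|^2=\gamma^2-|g|^2$ satisfies $f(1)=1$. Expanding the logarithm gives the last claim.
\end{IEEEproof}

\paragraph{Example A} We begin with the single-delay function $g(s)=(1+e^{-s})/(4(s+1))$.

\begin{thm}\label{thm:rational}
For this plant there is a constant $c>0$ such that every stabilizing controller of finite order $N$ has gain at least $\gamma_*+c(N+1)^{-3}$.
\end{thm}
\begin{IEEEproof}
Suppose the gain is $\gamma\le\gamma_*+1$. Put $\psi(\omega)=\gamma^2-|f(\ii\omega)|^2$, so that $\psi\ge|g|^2$. We have
\[
\log(\gamma^2-|g|^2)-\log|f|^2\ge\gamma^{-2}(\psi-|g|^2),
\]
and $\Phi'\le8/3$ on $[1,\infty)$. Hence~\eqref{eqn:jensen} gives
\begin{equation}\label{eqn:defect}
\gamma^{-2}\int(\psi-|g|^2)\,d\sigma\le\Phi(\gamma)\le\tfrac83(\gamma-\gamma_*).
\end{equation}

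The function $\psi$ is rational, of degree at most $2N+2$. It is therefore constant or has at most $4N+3$ critical points. Let $j_0=8N+8$. Then $\psi$ is monotone on at least half of the intervals $[2\pi j,2\pi(j+1)]$ with $j_0\le j<2j_0$.

Now $|g|^2=(1+\cos\omega)/(8(1+\omega^2))$. On an interval of monotonicity, comparison at the endpoints gives
\[
\psi\ge\frac1{4(1+4\pi^2(j+1)^2)} .
\]
On the middle third of the interval, $\cos\omega\le-1/2$, and $|g|^2$ is at most half of this value. The middle third has $\sigma$-measure of order $j_0^{-2}$. Each such interval thus contributes at least a constant times $j_0^{-4}$ to the integral in~\eqref{eqn:defect}. Summing over $j_0/2$ intervals proves the claim.
\end{IEEEproof}

On this example, a controller without delays needs order at least a constant times $\epsilon^{-1/3}$. The controller of Theorem~\ref{thm:LMI} needs only $O(\log^2(1/\epsilon))$ states and $O(\log(1/\epsilon))$ delays.

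\paragraph{Example B} Next, we let the number of delays grow.

\begin{thm}\label{thm:hard}
When $K$ is part of the input, computing $\gamma_*$ to within $2^{-b}$, with $b$ given in unary, is \#P-hard. This remains true for stable plants with scalar $w$, $u$ and $y$, and with $\rho=O(K)$.
\end{thm}
\begin{IEEEproof}
Given positive integers $a_0,a_1,\dots,a_r$, it is \#P-hard to compute the number $N$ of sets $S\subset[r]$ with $\sum_{i\in S}a_i=a_0$~\cite{simon}. Put $\Sigma=\sum_{i=0}^ra_i$ and $t_0=a_0/\Sigma$. For $i\in[r]$ put $\tau_i=a_i/\Sigma$, and let $\tau(S)=\sum_{i\in S}\tau_i$. For rational $t\in(0,1]$ and $\eta\in(0,1/4]$, we use~\eqref{eqn:example} with $g=\eta g_t$, where
\[
g_t(s)=\frac1{(s+1)^{r+1}}\prod_{i=1}^r\frac{1+e^{-s\tau_i}}2+\frac{e^{-st}}{s+1}.
\]
The product is realized by a chain of first-order lags, each driven by the average of the current and the delayed output of its predecessor. Then $A(\zeta)+I$ is nilpotent, with norm at most one on $\T^K$. Hence the plant has $K=r+1$ delays and satisfies~\eqref{eqn:rho} with $\rho=O(r)$.

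Let $I(t)=\int|g_t|^2d\sigma$. By Lemma~\ref{lem:example}, $\gamma_*^2=1+\eta^2I(t)+O(\eta^4)$. Computing $\gamma_*$ to within $\eta^4$ therefore gives $I(t)$ to within $O(\eta^2)$. It suffices to recover $N$ from polynomially many digits of polynomially many values of $I$.

Expanding the square gives
\[
I(t)=\mathrm{const}+2^{2-r}\sum_{S\subset[r]}\phi(t-\tau(S)),\qquad
\phi(t)=\frac1{2\pi}\int\frac{e^{\ii\omega t}\,d\omega}{(1+\ii\omega)^{r+2}(1-\ii\omega)^2}.
\]
Let $q=r+4$. The distributional derivative $\phi^{(q)}$ has Fourier transform
\[
\left(1-\frac1{1+\ii\omega}\right)^{r+2}\left(1-\frac1{1-\ii\omega}\right)^2 .
\]
The kernels of $(1\pm\ii\omega)^{-1}$ have $L_1$ and $L_\infty$ norms equal to one. Thus $\phi^{(q)}$ is the unit mass at zero plus a function bounded by $2^q$.

Take $h=1/(\Sigma\,q!\,2^{q+r+2})$ and $t_1=t_0-(q-1)h$. The interval $[t_1,t_1+qh]$ lies in $(0,1]$, and contains no multiple of $1/\Sigma$ other than $t_0$. Let $B$ be the $q$-fold convolution of the indicator function of $[0,1]$. Then $B\ge0$, $\int B=1$ and $B(q-1)=1/(q-1)!$. The $q$-th difference of $I$ satisfies
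\[
\Delta:=\sum_{j=0}^q(-1)^{q-j}\binom qjI(t_1+jh)=h^{q-1}\int B\!\left(\frac{t-t_1}h\right)I^{(q)}(dt).
\]
The point masses at $t_0$ come from exactly the $N$ sets being counted. Consequently,
\[
\left|2^{r-2}(q-1)!\,h^{1-q}\Delta-N\right|\le(q-1)!\,2^{q+r}h\le1/4 .
\]
Since $q\log(1/h)$ is polynomial in the length of the input, $N$ is recovered by rounding.
\end{IEEEproof}

\section{Conclusion}
We have shown that regular $H_\infty$ output-feedback synthesis for systems with multiple state, input and output delays reduces to a finite-dimensional LMI, with a two-sided error which decays exponentially in $d$. The reduction uses a causal factorization at high frequency, together with rational substitutes which preserve the order among combinations of the delays. For any fixed number of delays, it gives a polynomial-time algorithm for the optimal gain and for a near-optimal controller. Comparable accuracy is impossible with small delay-free controllers. It is also impossible in time polynomial in the number of delays, unless \#P problems can be solved in polynomial time.

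The method relies on the limit of $\Pi$ at infinite frequency being constant and invertible, so it does not cover singular problems or plants of neutral type. The running time is polynomial in $\rho$ rather than in $\log\rho$. We have not optimized the constants or tested the method numerically.

\appendices
\section{Table of Notation}
\begin{center}
\begin{tabular}{l|l}
$T(s,\zeta)$ & plant, with the delays treated as free variables\\
$\ee$, $\theta$ & the delays $(e^{-s\tau_i})_i$ and their rational substitutes\\
$\mathcal T^\theta(Q)$, $\gamma^\theta$ & closed-loop map and optimal gain, with $\gamma_*=\gamma^\ee$\\
$\rho$, $C$ & condition number~\eqref{eqn:rho} and an absolute power of it\\
$\Omega$, $a$ & frequency scales, with $a=d\,\Omega$\\
$\mathcal I$ & interval of levels $[1/(2\rho),4\rho^3]$\\
$S_d$ & exponents $k$ with $|k|\le5d$ and $k\cdot\tau\ge0$\\
$\Pi$, $J$ & quadratic form~\eqref{eqn:Pi} and its limit at infinite frequency\\
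$m$, $M$ & causal factor~\eqref{eqn:factor} and its stable truncation~\eqref{eqn:M}\\
$R_p$ & diagonal Pad\'e approximant of $e^{-x}$
\end{tabular}
\end{center}

\end{document}
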